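\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\li}[1]{{}^{#1}\Sigma}

\title{A short proof of the testing conditions for multilinear Radon-Brascamp-Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Gressman's characterization of the $L^p$-boundedness of products of Radon-like transforms. The original proof of sufficiency rests on Guth's visibility lemma, and through it on algebraic topology or the Borsuk-Ulam Theorem. That input is replaced here by the minimization of one function on $SL_N(\R)$, which puts the vector of monomials in radial isotropic position. A Gaussian random polynomial then has all the visibility that is needed, and the area formula and B\'ezout's Theorem finish the argument. The theorem is obtained in full, including the dependence on degrees. Guth's endpoint multilinear Kakeya inequality follows as a special case of the argument, also without topology.
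\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and main results}

The $L^p$-improving properties of averages over submanifolds have been studied by Fourier analytic methods since the work of Littman \cite{littman}, and by combinatorial ones since the work of Christ \cite{christ} and of Tao and Wright \cite{tw}. The Brascamp-Lieb inequalities \cite{bcct} are a parallel family of estimates in which transversality takes the place of curvature. Building on \cite{gressman0}, Gressman \cite{gressman} found a single testing condition which governs both families along a natural scaling line. His criterion has since been used to prove new estimates, most recently by Rose \cite{rose}. The purpose of this paper is to prove the criterion from first principles.

The setting is that of \cite{gressman}. Let $1 \leq k \leq \min\{n,n'\}$, let $\Omega \subset \R^n \times \R^{n'}$ be open, and let $\pi : \Omega \to \R^k$ be smooth. For an $n \times n$ matrix $\omega$, let $\|d_x\pi(x,y)\|_\omega$ be the square root of the sum of the squares of the $k \times k$ minors of $D_x\pi(x,y)\,\omega$. The subscript is dropped when $\omega$ is the identity, and $\|d_y \pi\|$ is defined in the same way from $D_y\pi$. Put
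\[ \Omega^* := \{ (x,y) \in \Omega : \|d_x\pi\| > 0, \ \|d_y\pi\| > 0 \}, \qquad \Sigma := \Omega^* \cap \{\pi = 0\}. \]
The triple $(\Omega,\pi,\Sigma)$ is a \emph{smooth incidence relation} of codimension $k$. Its slices $\li{x} := \{y : (x,y) \in \Sigma\}$ carry the coarea measure $d\sigma := d\mathcal H^{n'-k}/\|d_y\pi\|$. The relation is \emph{polynomial in $x$} if each $\pi(\cdot,y)$ is given by a polynomial map and
\[ \deg \pi := \sup_y \ \deg \pi^1(\cdot,y) \cdots \deg \pi^k(\cdot,y) < \infty. \]

\begin{theorem}[Gressman {\cite[Theorem 1]{gressman}}] \label{mainthm}
For $j = 1,\ldots,m$, let $(\Omega_j,\pi_j,\Sigma_j)$ be a smooth incidence relation on $\R^n \times \R^{n_j}$ of codimension $k_j$, let $w_j : \Sigma_j \to [0,\infty)$ be continuous, and set
\[ T_j f(x) := \int_{\li{x}_j} f(y) w_j(x,y) \, d\sigma_j(y). \]
Let $p_j \in [1,\infty)$ and $q_j \in (0,\infty)$ satisfy
\begin{equation} \sum_{j=1}^m \frac{k_j q_j}{p_j} = n. \label{scaling} \end{equation}
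Denote by $\|T\| \in [0,\infty]$ the best constant in the inequality
\begin{equation} \int_{\R^n} \prod_{j=1}^m (T_j f_j(x))^{q_j} dx \leq \|T\| \prod_{j=1}^m \|f_j\|_{L^{p_j}(\R^{n_j})}^{q_j} \label{bddness} \end{equation}
for nonnegative Borel functions $f_j \in L^{p_j}(\R^{n_j})$. Denote by $[[T]]$ the supremum of
\begin{equation}
\prod_{j \,:\, p_j = 1} \sup_{y \in \li{x}_j} \frac{w_j(x,y)^{q_j}}{\|d_x\pi_j(x,y)\|_\omega^{q_j}} \prod_{j \,:\, p_j > 1} \left[ \int_{\li{x}_j} \frac{w_j(x,y)^{p_j'} \, d\sigma_j(y)}{\|d_x\pi_j(x,y)\|_\omega^{p_j'-1}} \right]^{\frac{q_j}{p_j'}} \label{testing}
\end{equation}
over all $x \in \R^n$ and all $\omega$ with $|\det \omega| = 1$, where $1/p_j + 1/p_j' = 1$. There is a constant $C_n$ depending only on $n$ such that
\begin{equation} [[T]] \leq C_n \|T\| \label{necessary} \end{equation}
and such that, if every relation is polynomial in $x$ and $[[T]] < \infty$, then
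\begin{equation} \|T\| \leq C_n [[T]] \prod_{j=1}^m (\deg \pi_j)^{q_j/p_j}. \label{sufficient} \end{equation}
\end{theorem}

The difficult half is \eqref{sufficient}. In \cite{gressman} it is derived from Guth's visibility lemma \cite{guth} and Zhang's intersection estimate \cite{zhang}. Guth proved his lemma by cohomological methods in order to reach the endpoint of the multilinear Kakeya theorem of Bennett, Carbery, and Tao \cite{bct}. The simplest proof in the literature appears to be that of Carbery and Valdimarsson \cite{cv}, as streamlined by Zorin-Kranich \cite{zk}. It combines the Borsuk-Ulam Theorem with a mollification on the space of polynomials, a colored net in the space of ellipsoids, and an isoperimetric estimate for hypersurfaces which bisect ellipsoids. Much of this is needed because the ellipsoids which a polynomial ought to bisect depend on the polynomial itself.

The argument below avoids that circularity. Given a probability density $\psi$, a linear change of basis in the $N$-dimensional space of polynomials of degree at most $\ell$ makes the normalized vector of basis elements $F : \R^n \to \mathbb S^{N-1}$ satisfy $\int (e \cdot F)^2 \psi = 1/N$ for every unit vector $e$. Such a map cannot be nearly constant on any set of $\psi$-mass greater than $4/N$, \emph{whatever the shape of the set}. So no ellipsoids have to be chosen in advance. The outcome is a random polynomial rather than Guth's single one, which is enough for Theorem \ref{mainthm}. The proof also does without Zhang's intersection estimate and without a measurable choice of the matrices $\omega$.

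Radial isotropic position is well known. It goes back at least to Bourguignon, Li, and Yau \cite{bly} in complex geometry (see also Donaldson \cite{donaldson}) and to Barthe \cite{barthe} and Forster \cite{forster} for finite sets of vectors. A recent version assuming only that hyperplanes are null appears in \cite[Section 4]{wang}. What seems to be new is its use as a substitute for the topological step, through Proposition \ref{small} and Lemma \ref{vislemma} below. The surrounding strategy is inherited. Guth \cite{guth} introduced visibility, the plan of playing it against B\'ezout's Theorem, and the device of adding coordinate hyperplanes. Zhang \cite{zhang} extended the plan to higher dimensions by means of wedge products, and probability measures on polynomials are explicit in \cite{zhang,zk}. The duality with a weight is studied in \cite{cv,chv}. The Gaussian computation is of the kind found in \cite{ek}. The intermediate Theorem \ref{varieties} and the Knapp-type examples come from \cite{gressman}.

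\subsection{Notation}

Throughout, $0 \cdot \infty = 0$ and $\sup \emptyset = 0$. The open Euclidean ball is written $B(x,\epsilon)$, the volume of the unit ball of $\R^k$ is $\kappa_k$, and $\fint$ denotes an average. Derivatives of scalar functions are row vectors, and $(M;\xi_1;\ldots;\xi_d)$ is the matrix $M$ with the rows $\xi_1,\ldots,\xi_d$ appended. A square matrix $\omega$ is \emph{unimodular} if $|\det \omega| = 1$. Let $\vol M := \sqrt{\det MM^T}$ be the volume spanned by the rows of $M$. By the Cauchy-Binet formula,
\[ \|d_x\pi\|_\omega = \vol (D_x\pi \, \omega). \]

Beyond basic calculus and measure theory, three classical facts are used.
\begin{itemize}
\item \emph{The area formula} \cite[3.2.5]{federer}. If $\Psi$ is a $C^1$ map from an open subset of $\R^d$ to $\R^d$ and $g \geq 0$ is Borel, then $\int g \, |\det D\Psi| = \int \sum_{\Psi(z) = t} g(z) \, dt$.
\item \emph{B\'ezout's Theorem} \cite[Section 11.5]{bcr}. A system of $n$ polynomial equations on $\R^n$ of degrees at most $\ell_1,\ldots,\ell_n$ has at most $\ell_1 \cdots \ell_n$ solutions at which the Jacobian determinant is nonzero.
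\item \emph{John's Theorem} \cite{john}. Every origin-symmetric convex body $K \subset \R^n$ satisfies $K \subset \mathcal E \subset \sqrt n K$ for some origin-centered ellipsoid $\mathcal E$.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{basicsec} proves an upper bound and a lower bound for the same determinants. The lower bound, Lemma \ref{vislemma}, is the replacement for the visibility lemma. Section \ref{possec} compares the two bounds to prove \eqref{sufficient}. Section \ref{appsec}, which is not needed for Theorem \ref{mainthm}, deduces the endpoint multilinear Kakeya inequality. Section \ref{necsec} proves \eqref{necessary}. Section \ref{appendix} is a brief appendix expressing the coarea measure in local coordinates.

\section{Basic computations and visibility} \label{basicsec}
\subsection{Initial computations regarding determinants}

An \emph{admissible field} is a row-vector-valued function on $\R^n$ of the form
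\begin{equation} \xi = \ell^{-1} \chi_{0 < u < 1} \, Du, \qquad u = P/Q, \label{admissible} \end{equation}
where $\ell$ is a positive integer, $P$ and $Q$ are polynomials of degree at most $\ell$, and $Q > 0$ everywhere. The first proposition is the only place where the algebraic hypothesis on $\pi$ enters.

\begin{proposition} \label{count}
Let $(\Omega,\pi,\Sigma)$ be a smooth incidence relation on $\R^n \times \R^{n'}$ of codimension $k$ which is polynomial in $x$. For any admissible fields $\xi_1,\ldots,\xi_{n-k}$ and any Borel function $f \geq 0$ on $\R^{n'}$,
\begin{equation}
\int_{\R^n} \int_{\li{x}} f(y) \, |\det (D_x\pi; \xi_1(x); \ldots; \xi_{n-k}(x))| \, d\sigma(y) \, dx \leq \deg \pi \int_{\R^{n'}} f. \label{counteq}
\end{equation}
\end{proposition}
\begin{proof}
Let $u_i = P_i/Q_i$ and $\ell_i$ be the data defining $\xi_i$, and put $u := (u_1,\ldots,u_{n-k})$ and $\Delta := |\det(D_x\pi; Du)|$. The plan is to apply the area formula to the map $(x,y) \mapsto (u(x),y)$ on $\Sigma$.

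In a chart as in Section \ref{appendix}, this map is $\Psi(x,y') := (u(x), Y(x,y',0))$. The map $(x,y) \mapsto (u(x),y,\pi(x,y))$ has Jacobian $\Delta$, and $(x,y',s) \mapsto (x,Y)$ has Jacobian $J$. Their composition is $(x,y',s) \mapsto (u(x),Y,s)$, whose Jacobian at $s = 0$ is that of $\Psi$. By \eqref{local}, therefore,
\[ |\det D\Psi| \, dy' \, dx = \Delta J \, dy' \, dx = \Delta \, d\sigma \, dx. \]
Partition $\Sigma$ into countably many Borel sets, each inside a chart, and apply the area formula to each. The left-hand side of \eqref{counteq} becomes
\[ \frac{1}{\ell_1 \cdots \ell_{n-k}} \int_{(0,1)^{n-k}} \int_{\R^{n'}} f(y) \, \# \{ x : (x,y) \in \Sigma, \ u(x) = t, \ \Delta(x,y) \neq 0 \} \, dy \, dt. \]
Each point counted solves the $n$ polynomial equations $\pi(\cdot,y) = 0$, $P_i - t^i Q_i = 0$. Since $D(P_i - t^i Q_i) = Q_i Du_i$ there, the Jacobian of this system is nonzero. B\'ezout's Theorem bounds the count by $\ell_1 \cdots \ell_{n-k} \deg \pi$. (If $k = n$, there is no $u$ and no integral in $t$.)
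\end{proof}

The second proposition converts a volume bound into a lower bound for determinants. It is a form of \cite[Proposition 4]{gressman}.

\begin{proposition} \label{frame}
Let $\xi$ be an integrable random row vector for which the set $K := \{ v \in \R^n : \E |\xi v| \leq 1\}$ is bounded, and let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$. There is a unimodular $\omega$ such that every $k \times n$ matrix $M$ with $1 \leq k \leq n$ satisfies
\[ \E |\det (M;\xi_1;\ldots;\xi_{n-k})| \geq \left( \frac{\kappa_n}{n^{n/2} |K|} \right)^{\frac{n-k}{n}} \vol (M\omega). \]
\end{proposition}
\begin{proof}
Write the ellipsoid given by John's Theorem as $\{\omega z : |z| \leq \lambda^{-1}\}$ with $\omega$ unimodular. The two inclusions say that $\E|\xi \omega z| \geq \lambda |z|$ for all $z$ and that $\kappa_n \lambda^{-n} \leq n^{n/2}|K|$. If $k < n$, take a unit vector $z$ with $M \omega z = 0$. The distance from $\xi\omega$ to the row space of $M\omega$ is at least $|\xi \omega z|$, so
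\[ \E \vol ( (M;\xi) \omega ) \geq \vol(M\omega) \, \E|\xi\omega z| \geq \lambda \vol (M \omega). \]
Apply this $n-k$ times, conditioning each time on the rows already appended. For the resulting square matrix $M'$, one has $\vol(M'\omega) = |\det M'|$.
\end{proof}

\subsection{Visibility from isotropic position}

A \emph{random admissible field} is a family of admissible fields indexed by a probability space, jointly measurable in the index and in $x$. The main lemma is as follows.

\begin{lemma} \label{vislemma}
There is a constant $c_n \in (0,1]$ with the following property. Let $R > 0$ and let $\psi$ be a positive continuous function on $\R^n$ with $\int \psi = 1$. Then there is a random admissible field $\xi$ such that each $x \in (-R,R)^n$ admits a unimodular $\omega$ for which
\begin{equation}
\E |\det (M; \xi_1(x); \ldots; \xi_{n-k}(x))| \geq (c_n \psi(x))^{\frac{n-k}{n}} \vol(M\omega) \label{viseq}
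\end{equation}
for all $1 \leq k \leq n$ and all $k \times n$ matrices $M$. Here $\xi_1,\xi_2,\ldots$ are independent copies of $\xi$.
\end{lemma}

The lemma depends on two propositions, which are stated now and proved after it. In both, $\psi$ is as in the lemma.

\begin{proposition} \label{isotropic}
Let $V(x) \in \R^N$ be the vector of all $N = \binom{\ell+n}{n}$ monomials in $x$ of degree at most $\ell$. There is an $A \in SL_N(\R)$ such that $F := AV/|AV|$ satisfies
\begin{equation} \int_{\R^n} (e \cdot F)^2 \, \psi = \frac{1}{N} \quad \text{for all } e \in \mathbb S^{N-1}. \label{isoeq} \end{equation}
\end{proposition}

\begin{proposition} \label{small}
Let $F : \R^n \to \mathbb S^{N-1}$ be smooth and satisfy \eqref{isoeq}, and suppose that $\psi \geq \psi(x)/2$ on $B(x,2\epsilon)$. If $K \subset \R^n$ is measurable and every $v \in K$ satisfies
\begin{equation} |v| \leq \epsilon \quad \text{and} \quad \fint_{B(x,2\epsilon)} |DF(z) v| \, dz \leq 2^{-n-1}, \label{slow} \end{equation}
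then $|K| \leq 8/(N\psi(x))$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{vislemma}]
Choose $\epsilon > 0$ so that $\psi \geq \psi(x)/2$ on $B(x,2\epsilon)$ for all $x \in (-R,R)^n$. Fix an integer $\ell \geq nR/\epsilon$ and let $F$ be given by Proposition \ref{isotropic}. The field $\xi$ is defined by \eqref{admissible} with a random choice of $u$.
\begin{itemize}
\item With probability $1/2$, take $u(x) := (a \cdot F(x+h))^2$, with degree $2\ell$. Here $a$ is a standard Gaussian vector in $\R^N$ and $h$ is independent of $a$ and uniform on $B(0,2\epsilon)$. The denominator $|AV(x+h)|^2$ is positive because $V$ contains the monomial $1$.
\item With probability $1/(2n)$ for each $i = 1,\ldots,n$, take $u(x) := (x^i + R)/(2R)$, with degree $1$.
\end{itemize}
Fix $x \in (-R,R)^n$ and $v \in \R^n$. In the second case, $\xi(x) v = v^i/(2R)$. In the first,
\[ \xi(x) v = \ell^{-1} \chi_{|\alpha| < 1} \, \alpha \beta, \qquad \alpha := a \cdot F(x+h), \quad \beta := a \cdot DF(x+h)v. \]
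Since $|F| = 1$, the vectors $F$ and $DF\,v$ are orthogonal. Given $h$, the variables $\alpha$ and $\beta$ are therefore independent centered Gaussians with standard deviations $1$ and $|DF(x+h)v|$. Hence
\begin{equation} \E|\xi(x) v| = \frac{\gamma}{2\ell} \fint_{B(x,2\epsilon)} |DF(z)v| \, dz + \frac{1}{4nR} \sum_{i=1}^n |v^i|, \label{norm} \end{equation}
where $\gamma := \E[|\alpha| \chi_{|\alpha|<1}] \, \E|\alpha| \in (0,1)$ is an absolute constant.

Let $K := \{v : \E|\xi(x)v| \leq 1\}$ and $\rho := 2^{-n-2}\gamma/\ell$. By \eqref{norm}, every $v \in \rho K$ satisfies the second condition in \eqref{slow}. It also satisfies the first, since $|v| \leq 4nR\rho \leq nR/\ell \leq \epsilon$. In particular $K$ is bounded. Proposition \ref{small} and the inequality $N \geq \ell^n/n!$ give
\[ |K| = \rho^{-n} |\rho K| \leq \frac{8 \rho^{-n}}{N \psi(x)} \leq \frac{8 \, n! \, (2^{n+2}/\gamma)^n}{\psi(x)}. \]
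Now \eqref{viseq} follows from Proposition \ref{frame}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{isotropic}]
Put $d\mu := \psi \, dx$ and $W := V/|V|$, and consider
\[ \Phi(A) := \int \log |AW| \, d\mu, \qquad A \in SL_N(\R). \]
The singular values of $A$ have product $1$, so $\|A\| \geq 1$ and $\|A\|^{1-N} \leq |AW| \leq \|A\|$. Thus $\Phi$ is finite and continuous.

There is a $c \in (0,1)$ such that $\mu\{|e \cdot W| < c\} \leq 1/(2N)$ for all unit vectors $e$. Otherwise there would be unit vectors $e_i \to e$ with $\mu\{|e_i \cdot W| < 1/i\} > 1/(2N)$. This contradicts Dominated Convergence, because the nonzero polynomial $e \cdot V$ vanishes only on a null set.

Given $A$, choose a unit vector $e$ with $|AW| \geq \|A\| \, |e \cdot W|$, namely a singular vector for the largest singular value. With $b := \mu\{|e \cdot W| < c\} \leq 1/(2N)$,
\[ \Phi(A) \geq (1-b) \log (c\|A\|) + b(1-N) \log \|A\| \geq \log c + \tfrac12 \log \|A\|. \]
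So $\Phi$ attains its minimum at some $A$. For any traceless matrix $S$, the function
\[ \Phi(\exp(tS)A) = \Phi(A) + \int \log |\exp(tS) F| \, d\mu \]
is smallest at $t = 0$, whence $\int F \cdot SF \, d\mu = 0$. For any unit vector $e$, the choice $S := ee^T - I/N$ gives \eqref{isoeq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Assume $|K| > 0$. For $v \in K$ and $0 \leq t \leq 1$, the ball $B(x+tv,\epsilon)$ lies in $B(x,2\epsilon)$ and occupies a fraction $2^{-n}$ of it. Therefore
\[ \fint_{B(x,\epsilon)} |F(z+v) - F(z)| \, dz \leq \int_0^1 \fint_{B(x+tv,\epsilon)} |DF(z) v| \, dz \, dt \leq \frac12. \]
Averaging over $v \in K$ yields a point $z \in B(x,\epsilon)$ with $\fint_K |F(z+v) - F(z)| \, dv \leq 1/2$. The unit vector $e := F(z)$ satisfies $e \cdot F(z+v) \geq 1 - |F(z+v) - F(z)|$. Thus $e \cdot F$ has average at least $1/2$ on $z + K$, and its square has average at least $1/4$. Because $z + K \subset B(x,2\epsilon)$,
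\[ \frac1N \geq \int_{z+K} (e \cdot F)^2 \, \psi \geq \frac{\psi(x)}{2} \cdot \frac{|K|}{4}. \qedhere \]
\end{proof}

\section{A Brascamp-Lieb inequality on varieties} \label{possec}
\subsection{Statement and proof of Theorem \ref{varieties}}

For each $x$ and each unimodular $\omega$, define a measure on $\li{x}_j$ by
\[ d\nu_j^{x,\omega}(y) := \|d_x\pi_j(x,y)\|_\omega \, d\sigma_j(y). \]
The next result is \cite[Theorem 3]{gressman}, phrased without an infimum over $\omega$.

\begin{theorem} \label{varieties}
For $j = 1,\ldots,m$, let $(\Omega_j,\pi_j,\Sigma_j)$ be a smooth incidence relation on $\R^n \times \R^{n_j}$ of codimension $k_j$ which is polynomial in $x$, and let $f_j \geq 0$ be an integrable Borel function on $\R^{n_j}$. Let $r_j > 0$ satisfy $\sum_j k_j r_j = n$. If $G \geq 0$ is measurable and
\begin{equation} G(x) \leq \prod_{j=1}^m \left( \int_{\li{x}_j} f_j \, d\nu_j^{x,\omega} \right)^{r_j} \label{Ghyp} \end{equation}
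for every $x \in \R^n$ and every unimodular $\omega$, then
\[ \int_{\R^n} G \leq c_n^{1-n} \prod_{j=1}^m \left( \deg \pi_j \int_{\R^{n_j}} f_j \right)^{r_j}. \]
\end{theorem}
\begin{proof}
Let $r := \sum_j r_j$, so that $1 \leq r \leq n$. By Monotone Convergence, it may be assumed that $G$ is bounded, vanishes outside some cube $(-R,R)^n$, and has positive integral. Let $\psi$ be any positive continuous probability density, take $\xi$ from Lemma \ref{vislemma}, and set
\[ S_j(x) := \E \int_{\li{x}_j} f_j(y) \, |\det (D_x\pi_j; \xi_1(x); \ldots; \xi_{n-k_j}(x))| \, d\sigma_j(y). \]
Proposition \ref{count} and Tonelli's Theorem give $\int S_j \leq \deg \pi_j \int f_j$. On the other hand, for $x \in (-R,R)^n$ and the matrix $\omega$ which the lemma associates to $x$,
\[ S_j(x) \geq (c_n \psi(x))^{\frac{n-k_j}{n}} \int_{\li{x}_j} f_j \, d\nu_j^{x,\omega} \quad \text{for every } j. \]
Since $\sum_j r_j (n-k_j)/n = r-1$, the hypothesis \eqref{Ghyp} implies
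\[ (c_n\psi)^{r-1} G \leq \prod_{j=1}^m S_j^{r_j} \quad \text{everywhere}. \]
Take $r$-th roots, integrate, and use H\"older's inequality to get
\[ \int (c_n \psi)^{1-\frac1r} G^{\frac1r} \leq \prod_{j=1}^m \left( \deg \pi_j \int f_j \right)^{\frac{r_j}{r}}. \]
Finally, let $\psi$ run through a sequence of Gaussian mollifications of $G/\int G$ which converges to it almost everywhere. By Fatou's Lemma, the right-hand side is at least $c_n^{1-1/r} (\int G)^{1/r}$. This proves the theorem because $c_n^{1-r} \leq c_n^{1-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}: Sufficiency}

Let $A_j(x,\omega)$ be the norm of $w_j(x,\cdot)/\|d_x\pi_j(x,\cdot)\|_\omega$ in $L^{p_j'}(\nu_j^{x,\omega})$. When $p_j = 1$, this essential supremum is a supremum, since the function is continuous and the measure is positive on nonempty open subsets of the slice. So in all cases the quantity \eqref{testing} equals $\prod_j A_j(x,\omega)^{q_j}$, and
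\begin{equation} T_j f(x) = \int_{\li{x}_j} f(y) \, \frac{w_j(x,y)}{\|d_x\pi_j(x,y)\|_\omega} \, d\nu_j^{x,\omega}(y). \label{pairing} \end{equation}

\begin{proof}[Proof of \eqref{sufficient}]
H\"older's inequality applied to \eqref{pairing} shows that
\[ \prod_{j=1}^m (T_jf_j(x))^{q_j} \leq [[T]] \prod_{j=1}^m \left( \int_{\li{x}_j} f_j^{p_j} \, d\nu_j^{x,\omega} \right)^{q_j/p_j} \]
for every $x$ and every unimodular $\omega$. If $[[T]] = 0$, the left-hand side vanishes. Otherwise apply Theorem \ref{varieties} to the functions $f_j^{p_j}$, with $r_j := q_j/p_j$ and $G := [[T]]^{-1} \prod_j (T_jf_j)^{q_j}$.
\end{proof}

\section{An application} \label{appsec}

Theorem \ref{varieties} contains Guth's endpoint theorem \cite{guth} in its affine-invariant form \cite{bg,cv}.

\begin{corollary}
Let $n \geq 2$ and let $\mathcal T_1,\ldots,\mathcal T_n$ be finite families of open $1$-neighborhoods of lines in $\R^n$. Write $e_\tau$ for a unit vector along the tube $\tau$. Then
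\[ \int_{\R^n} \Bigg( \sum_{\tau_1 \in \mathcal T_1, \ldots, \tau_n \in \mathcal T_n} |\det(e_{\tau_1},\ldots,e_{\tau_n})| \prod_{j=1}^n \chi_{\tau_j} \Bigg)^{\frac{1}{n-1}} \leq C_n \prod_{j=1}^n (\# \mathcal T_j)^{\frac{1}{n-1}}. \]
\end{corollary}
\begin{proof}
Assign disjoint open unit balls $B_\tau \subset \R^{n-1}$ to the tubes $\tau \in \mathcal T_j$. Write $\tau = L_\tau^{-1}(B_\tau)$, where $L_\tau$ is affine and $DL_\tau$ has orthonormal rows. Set $\pi_j(x,y) := L_\tau(x) - y$ for $y \in B_\tau$, and let $f_j$ be the characteristic function of the union of these balls. The slice $\li{x}_j$ has one point, of $\sigma_j$-measure one, for each tube containing $x$. For unimodular $\omega$ and any row $\eta$,
\[ |\det(DL_\tau \, \omega; \eta)| = |\det(DL_\tau; \eta\omega^{-1})| = |\eta \omega^{-1} e_\tau|, \]
and maximizing over $|\eta| = 1$ gives $\vol(DL_\tau \, \omega) = |\omega^{-1}e_\tau|$. Hence $\int f_j \, d\nu_j^{x,\omega} = \sum_{\tau \in \mathcal T_j} \chi_\tau(x) |\omega^{-1} e_\tau|$. Hadamard's inequality gives $|\det(e_{\tau_1},\ldots,e_{\tau_n})| \leq \prod_j |\omega^{-1}e_{\tau_j}|$, so the integrand satisfies \eqref{Ghyp} with $k_j = n-1$ and $r_j = 1/(n-1)$.
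\end{proof}

\section{Proof of Theorem \ref{mainthm}: Necessity} \label{necsec}

No algebraic hypothesis is made in this section. Fix $x_0 \in \R^n$ and a unimodular $\omega$. The test functions are those of \cite{gressman}, adapted to $\omega$ from the start and chosen so that all exponents $p_j$ can be treated together.

\subsection{A Knapp-type calculation}

Drop the index $j$ for the moment. On the open set $U := \{y : (x_0,y) \in \Omega^*\}$, define
\[ M(y) := D_x\pi(x_0,y) \, \omega, \qquad L(y) := (M(y)M(y)^T)^{1/2}. \]
Then $L$ is continuous, $\det L = \|d_x\pi(x_0,\cdot)\|_\omega > 0$, and $L^{-1}M$ has orthonormal rows.

\begin{proposition} \label{knapp}
Let $g \in C_c(U)$ be nonnegative and put $f_\delta := g \, \chi_{|L^{-1}\pi(x_0,\cdot)| < 2\delta}$. As $\delta \to 0^+$,
\begin{align}
\delta^{-k} \|f_\delta\|_{L^p(\R^{n'})}^p & \to 2^k \kappa_k \int_{\li{x_0}} g^p \, d\nu^{x_0,\omega}, \label{knapp1} \\
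Tf_\delta(x_0 + \delta \omega z) & \to Tg(x_0) \quad \text{uniformly for } |z| \leq 1. \label{knapp2}
\end{align}
\end{proposition}
\begin{proof}
The first statement is linear in $g^p$ and the second is linear in $g$. By a partition of unity, it suffices to treat the case in which $\{x_0\} \times \supp g$ lies in a single chart from Section \ref{appendix}. Integrands are extended by zero outside the chart.

The substitution $y = Y(x_0,y',\delta s)$ turns the left-hand side of \eqref{knapp1} into
\[ \iint g(y)^p \, \chi_{|L(y)^{-1}s| < 2} \, J(x_0,y',\delta s) \, ds \, dy'. \]
The integrand is uniformly bounded, is supported in a fixed bounded set, and converges almost everywhere as $\delta \to 0^+$. The ellipsoid $\{|L^{-1}s| < 2\}$ has volume $2^k\kappa_k \det L$, so \eqref{knapp1} follows from Dominated Convergence and \eqref{local}.

Next let $x := x_0 + \delta\omega z$ with $|z| \leq 1$, and let $y \in \li{x} \cap \supp g$. Taylor's Theorem gives $0 = \pi(x,y) = \pi(x_0,y) + \delta M(y) z + O(\delta^2)$, uniformly in $y$ and $z$. Thus $|L(y)^{-1}\pi(x_0,y)| \leq \delta + O(\delta^2) < 2\delta$ for small $\delta$, and so $Tf_\delta(x) = Tg(x)$. By \eqref{local},
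\[ Tg(x) = \int g(Y(x,y',0)) \, w(x,Y(x,y',0)) \, J(x,y',0) \, dy'. \]
For $x$ near $x_0$, the integrand is continuous in $(x,y')$ and supported in a fixed bounded set of $y'$. Hence $Tg$ is continuous at $x_0$, which proves \eqref{knapp2}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of \eqref{necessary}]
Assume $\|T\| < \infty$. Take nonnegative $g_j \in C_c(U_j)$ and apply \eqref{bddness} to the corresponding functions $f_{j,\delta}$. Restrict the integral on the left to the ellipsoid $x_0 + \delta\omega B(0,1)$, which has volume $\kappa_n\delta^n$, and divide by $\delta^n$. By \eqref{scaling}, Proposition \ref{knapp}, and the bound $\kappa_k \leq 2^k$, the limit $\delta \to 0^+$ gives
\begin{equation} \kappa_n \prod_{j=1}^m (T_jg_j(x_0))^{q_j} \leq 4^n \|T\| \prod_{j=1}^m \|g_j\|_{L^{p_j}(\nu_j^{x_0,\omega})}^{q_j}. \label{limit} \end{equation}

The slice $\li{x_0}_j$ is closed in $U_j$, so every nonnegative continuous function of compact support on it is the restriction of some such $g_j$. As $\nu_j^{x_0,\omega}$ is a Radon measure and $p_j < \infty$, these functions are dense in the nonnegative part of $L^{p_j}(\nu_j^{x_0,\omega})$. By \eqref{pairing} and the converse of H\"older's inequality, the supremum of $T_jg_j(x_0)$ over those $g_j$ of norm at most one is $A_j(x_0,\omega)$, whether or not this is finite. Taking these suprema in \eqref{limit} yields
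\[ \prod_{j=1}^m A_j(x_0,\omega)^{q_j} \leq 4^n \kappa_n^{-1} \|T\|. \]
Since $x_0$ and $\omega$ were arbitrary, \eqref{necessary} holds, and Theorem \ref{mainthm} is proved.
\end{proof}

\section{Appendix} \label{appendix}

Let $(\Omega,\pi,\Sigma)$ be a smooth incidence relation of codimension $k$. Near any point of $\Omega^*$, the coordinates of $y$ can be reordered and split as $y = (y',y'') \in \R^{n'-k} \times \R^k$ so that $D_{y''}\pi$ is invertible. By the Inverse Function Theorem, the map $(x,y) \mapsto (x,y',\pi(x,y))$ is a diffeomorphism on some open neighborhood of that point in $\Omega^*$. Such a neighborhood is called a \emph{chart}. The inverse map is written $(x,y',s) \mapsto (x,Y(x,y',s))$, and the absolute value of its Jacobian is $J(x,y',s) = |\det D_{y''}\pi|^{-1}$.

\begin{proposition}
Within a chart, $\li{x}$ is parametrized by $y' \mapsto Y(x,y',0)$, and
\begin{equation} d\sigma = J(x,y',0) \, dy'. \label{local} \end{equation}
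(If $k = n'$, then $dy'$ is a unit point mass.)
\end{proposition}
\begin{proof}
The slice is a graph $y'' = \phi(y')$, along which $D_y\pi = D_{y''}\pi \, [ -D\phi \ \ I \,]$. Hence
\[ \|d_y\pi\| = J^{-1} \sqrt{\det(I + D\phi \, D\phi^T)} = J^{-1} \sqrt{\det(I + D\phi^T D\phi)}. \]
The last square root is the density of $\mathcal H^{n'-k}$ on the graph with respect to $dy'$.
\end{proof}

Countably many charts cover $\Sigma$. So \eqref{local} and Tonelli's Theorem show that the integral over $\li{x}$ of a nonnegative Borel function of $(x,y)$, and possibly of further parameters, is Borel in $x$ and those parameters. This supplies the measurability of $T_jf_j$ and $S_j$ used above.

\end{document}
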